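\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\dt}[1]{{\sf #1}}
\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\widehat{\otimes}}
\newcommand{\bdy}{{\sf d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\meet}[2]{\vert #1\wedge #2\vert}

\begin{document}
\title[Symmetric cohomology of separable $C(K)$]{Hochschild cohomology of separable $C(K)$ with symmetric coefficients}
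\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Banach algebra $C(K)$ is known to have no Hochschild cohomology in degrees 1 and 2 with coefficients in a symmetric bimodule. We determine exactly which compact metrizable spaces $K$ have this property in higher degrees. If some derived set of finite order is empty, it holds in all of them. Otherwise, and in particular for $K=[0,1]$, it fails in every degree $n\geq 3$. Our proof shows that the antisymmetrised Hochschild cycles, although they are boundaries, cannot be filled by a bounded multilinear map.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a compact Hausdorff space and $M$ a \emph{symmetric} Banach $C(K)$-bimodule. Kamowitz proved in \cite{Kam} that the continuous Hochschild cohomology groups $\cH^1(C(K),M)$ and $\cH^2(C(K),M)$ are zero, and Johnson extended this to all commutative amenable Banach algebras (\cite{Joh}, Proposition 8.2). If $M$ is a dual module then amenability disposes of the higher degrees too. For general $M$ the arguments stop at degree 2, and leave the following question: is $\cH^n(C[0,1],M)=0$ for every symmetric $M$ when $n\geq 3$?

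Two positive results lie close to this question. First, suppose that a unital commutative Banach algebra has trivial simplicial homology and is isomorphic as a Banach space to an $\ell^1$-space. Then its cohomology with symmetric coefficients vanishes in all positive degrees (\cite{Choi1}, Proposition 3.2). The algebra $C[0,1]$ satisfies the first of these hypotheses but not the second. Secondly, the answer is positive for $C(K)$ when $K$ is metrizable and has an empty derived set of finite order; the homological dimensions of these algebras are studied in \cite{Tab}. Such spaces are countable, and we know of no published answer for any uncountable compact metrizable space.

In this note we show that the answer for $C[0,1]$ is negative in every degree $n\geq 3$, and that among metrizable spaces the second result above is best possible (precise statements are in Section \ref{s:statement}). The obstruction is algebraic. From a bounded solution of the cohomology problem we extract finitely many constants, which behave like the coefficients of a formula valid in every commutative algebra. A short calculation then shows that no such constants exist.

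After recalling some background, we reduce the problem in Section \ref{s:reduction} to the existence of certain multilinear maps, which we call fillings. The main result is Theorem \ref{t:result}. Section \ref{s:transfer} moves the problem to the Cantor set, where there is a large group of symmetries. Section \ref{s:limits} contains the two facts about projective tensor norms that we need, and Section \ref{s:main} combines them to finish the proof.

\section{Background and definitions}
General references are \cite{Hel} and \cite{Joh}. A bimodule $M$ over $A$ is \dt{symmetric} if $a\cdot x=x\cdot a$ for all $a\in A$ and $x\in M$. If $A$ is unital, such a module is the direct sum of a unit-linked module and one with zero action. The latter has no cohomology in positive degrees, so we take all modules to be unit-linked.

\subsection{Derived sets}
Put $K^{(0)}=K$, and let $K^{(h+1)}$ be the set of non-isolated points of $K^{(h)}$.

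\begin{defn}
The space $K$ has \dt{finite height} if $K^{(h)}=\emptyset$ for some $h\in\Nat$, and \dt{infinite height} otherwise.
\end{defn}

\begin{eg}
A compact space with a non-empty perfect subset has infinite height. This covers all uncountable compact metrizable spaces, and the character spaces of $\ell^\infty$ and $L^\infty[0,1]$. The ordinal interval $[0,\omega^\omega]$ is a countable space of infinite height.
\end{eg}

\subsection{Tensors and multilinear forms}
We write $\ptp$ for the projective tensor product. An element of $C(K)^{\ptp q}$ defines a continuous function on $K^q$, for which we use the same letter. The projective norm does not increase if we fix some of the variables, or if we multiply by a function of one variable that lies in the unit ball of $C(K)$.

We shall have to evaluate multilinear forms on discontinuous functions. The following is Theorem 2.3 of \cite{JKR}, applied to the universal representations of the algebras concerned.

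\begin{thm}\label{t:JKR}
Let $X_1,\ldots,X_q$ be locally compact Hausdorff spaces. Each bounded $q$-linear form $\Psi$ on $C_0(X_1)\times\cdots\times C_0(X_q)$ has a unique separately weak$^*$-continuous extension to $C_0(X_1)^{**}\times\cdots\times C_0(X_q)^{**}$, and this has the same norm.
\end{thm}

The extension will also be called $\Psi$. In particular $\Psi$ is defined on bounded Borel functions, and in each variable separately it is integration against a complex measure. Thus, if for each $r$ we have a bounded sequence $(a_{r,d})_{d\geq1}$ converging pointwise to $f_r$, then
\begin{equation}\label{eq:iterated}
\Psi(f_1,\ldots,f_q)=\lim_{d_1}\cdots\lim_{d_q}\Psi(a_{1,d_1},\ldots,a_{q,d_q}).
\end{equation}
By uniqueness, linear relations between forms pass to their extensions.

\subsection{Hochschild homology and cohomology}
Let $A$ be a unital commutative Banach algebra. Put $\cC_n(A)=A^{\ptp n+1}$, and define $\bdy:\cC_{n+1}(A)\to\cC_n(A)$ by
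\begin{multline*}
\bdy(a_0\tp\cdots\tp a_{n+1})=\sum_{i=0}^{n}(-1)^i a_0\tp\cdots\tp a_ia_{i+1}\tp\cdots\tp a_{n+1}\\
+(-1)^{n+1}a_{n+1}a_0\tp a_1\tp\cdots\tp a_n .
\end{multline*}
We write $\cZ_n(A)$ for the space of cycles in $\cC_n(A)$. The homology groups $\cH_n(A)$ of this complex are the \dt{simplicial homology groups} of $A$. Since $C(K)$ is amenable, a standard duality argument (\cite{Joh}, Corollary 1.3) gives
\begin{equation}\label{eq:exact}
\cH_n(C(K))=0\qquad(n\geq 1).
\end{equation}

Multiplication in the first tensor factor makes $\cC_*(A)$ a complex of Banach $A$-modules. We regard these modules, and their closed submodules, as symmetric bimodules. If $M$ is symmetric, the bounded Hochschild cochain complex of $A$ with coefficients in $M$ is isomorphic to the complex of bounded $A$-module maps $\cC_*(A)\to M$, with coboundary $\psi\mapsto\psi\circ\bdy$ (\cite{Choi1}, Lemma 3.1). Its cohomology is $\cH^*(A,M)$.

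For $A=C(K)$ it is convenient to express $\bdy$ in terms of points. Given $\bq=(q_0,\ldots,q_n)\in K^{n+1}$, put
\[ \bq^{(i)}=(q_0,\ldots,q_i,q_i,\ldots,q_n)\quad(0\leq i\leq n),\qquad \bq^{(n+1)}=(q_0,\ldots,q_n,q_0). \]
Then
\begin{equation}\label{eq:points}
(\bdy F)(\bq)=\sum_{i=0}^{n+1}(-1)^iF(\bq^{(i)})\qquad\bigl(F\in\cC_{n+1}(C(K))\bigr).
\end{equation}

\section{Reduction to a filling problem}\label{s:reduction}
Let $A$ be unital and commutative, let $m\geq1$, and put
\[ \varepsilon_m(a_1,\ldots,a_m)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,1\tp a_{\sigma(1)}\tp\cdots\tp a_{\sigma(m)}\in\cC_m(A). \]
This is the antisymmetrised cycle familiar from \cite{HKR}. It is a cycle because each inner face of it vanishes by commutativity, while the two outer faces cancel. For $A=C(K)$, its value at $(q_0,\ldots,q_m)$ is $\det\bigl(a_r(q_s)\bigr)_{r,s=1}^m$.

\begin{defn}
An \dt{$m$-filling} for $A$ is a bounded $m$-linear map $T:A^m\to\cC_{m+1}(A)$ such that $\bdy T=\varepsilon_m$.
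\end{defn}

\begin{propn}\label{p:reduction}
Suppose that $\cH_m(A)=\cH_{m+1}(A)=0$, and let $M=\cZ_{m+1}(A)$. If $\cH^{m+2}(A,M)=0$, then $A$ has an $m$-filling.
\end{propn}

\begin{proof}
The module map $\bdy:\cC_{m+2}(A)\to M$ is a cocycle, since $\bdy^2=0$. By hypothesis it is a coboundary, so there is a bounded module map $P:\cC_{m+1}(A)\to M$ with $P\bdy=\bdy$. As $\cH_{m+1}(A)=0$, this says that $P$ is a projection onto $M$. Therefore $\bdy$ maps $\ker P$ bijectively onto $\bdy\,\cC_{m+1}(A)$, which is the Banach space $\cZ_m(A)$ because $\cH_m(A)=0$. The inverse map $s:\cZ_m(A)\to\ker P$ is bounded, and we take $T=s\varepsilon_m$.
\end{proof}

\begin{rem}
By \eqref{eq:exact} and the open mapping theorem, each cycle $\varepsilon_m(a_1,\ldots,a_m)$ over $C(K)$ is the boundary of a chain of controlled norm. The only issue is whether that chain can be made to depend multilinearly on the $a_r$.
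\end{rem}

\section{Statement of the main theorem and first consequences}\label{s:statement}
\begin{thm}\label{t:result}
Let $K$ be a compact Hausdorff space of infinite height, and let $A=C(K)$. Then
\[ \cH^n\bigl(A,\cZ_{n-1}(A)\bigr)\neq0\qquad\text{for every }n\geq3. \]
\end{thm}

The theorem applies to $C[0,1]$, and also to $\ell^\infty$ and $L^\infty[0,1]$. For separable algebras it completes the picture.

\begin{coroll}\label{c:metrizable}
Let $K$ be a compact metrizable space, and fix $n\geq3$. The following are equivalent:
\begin{itemize}
\item[(a)] $\cH^n(C(K),M)=0$ for every symmetric Banach bimodule $M$;
\item[(b)] $\cH^n(C(K),M)=0$ for every separable symmetric Banach bimodule $M$;
\item[(c)] $K$ has finite height.
\end{itemize}
\end{coroll}

\begin{proof}[Deduction of Corollary \ref{c:metrizable} from Theorem \ref{t:result}]
Put $A=C(K)$. Trivially (a) implies (b). Since $\cZ_{n-1}(A)$ is separable, the theorem shows that (b) implies (c).

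We claim no novelty for the implication from (c) to (a), but include the short argument. It is enough to show that $A$ has projective dimension at most 2 as a Banach bimodule over itself. Put $A_j=C(K^{(j)})$ and $L_j=c_0(K^{(j)}\setminus K^{(j+1)})$. The sequences
\[ 0\to L_j\to A_j\to A_{j+1}\to0 \]
split as Banach spaces by the Borsuk--Dugundji extension theorem, and $A_j=0$ for large $j$. So it suffices to show that each bimodule $L_j$ has projective dimension at most 2.

The kernel of $A\to A_j$ is complemented, again by Borsuk--Dugundji. It is projective by Helemskii's theorem that a closed ideal of $C(K)$ with paracompact spectrum is projective (\cite{Hel}, Ch.~IV). Thus $A_j$ has a projective resolution of length 1 as a left $A$-module, and another as a right $A$-module. Tensoring these, with the Banach space $L_j$ in the middle, gives a projective bimodule resolution of $A_j\ptp L_j\ptp A_j$ of length 2.

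Finally, $L_j$ is a bimodule retract of $A_j\ptp L_j\ptp A_j$. The product map has the right inverse $\delta_t\mapsto\delta_t\tp\delta_t\tp\delta_t$, which is contractive because
\[ \sum_t c_t\,\delta_t\tp\delta_t\tp\delta_t={\mathbb E}\Bigl[\Bigl(\sum_t c_t\zeta_t\delta_t\Bigr)\tp\Bigl(\sum_t\zeta_t\delta_t\Bigr)\tp\Bigl(\sum_t\zeta_t\delta_t\Bigr)\Bigr] \]
for finite sums, where the $\zeta_t$ are independent, uniformly distributed cube roots of unity.
\end{proof}

In view of \eqref{eq:exact} and Proposition \ref{p:reduction}, Theorem \ref{t:result} will follow once we know that $C(K)$ has no $m$-filling for any $m\geq1$. This is Theorem \ref{t:technical}, for which the next two sections prepare.

\section{Transfer to the Cantor set}\label{s:transfer}
From now on $m\geq1$ is fixed. Let $\Omega=\{0,1,\ldots,m+1\}^{\Nat}$, with its product topology and uniform product measure $\lambda$. For a finite word $u$, of length $|u|$, let $[u]$ be the \dt{cylinder} of all sequences which begin with $u$. If $u$ is non-empty, $u'$ denotes $u$ with its last letter removed. Let $\cA_k\subset C(\Omega)$ be the finite-dimensional algebra of functions which depend only on the first $k$ letters.

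We write $\meet xy\in\{0,1,\ldots,\infty\}$ for the length of the longest common initial segment of $x,y\in\Omega$. Let $G$ be the group of bijections of $\Omega$ which preserve this quantity; it is the automorphism group of the rooted tree of finite words. Two tuples $(x_s)$ and $(y_s)$ lie in the same $G$-orbit precisely when $\meet{x_s}{x_t}=\meet{y_s}{y_t}$ for all $s,t$.

An $m$-filling $S$ for $C(\Omega)$, or for $\cA_k$, is \dt{invariant} if
\[ S(a_1\circ g,\ldots,a_m\circ g)(\bx)=S(a_1,\ldots,a_m)(g\bx)\qquad(g\in G,\ \bx\in\Omega^{m+2}). \]

\begin{propn}\label{p:transfer}
Let $K$ have infinite height. If $C(K)$ has an $m$-filling, then $C(\Omega)$ has an invariant $m$-filling.
\end{propn}

\begin{proof}
Let $T$ be an $m$-filling for $C(K)$, of norm $\kappa$. Call an $m$-filling $S$ for $\cA_h$ \dt{tame} if $\norm S\leq\kappa$ and $S$ maps $(\cA_k)^m$ into $\cC_{m+1}(\cA_k)$ for every $k\leq h$. The main task is to show that each $\cA_h$ has a tame filling.

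Fix $h$ and $\eta>0$. For each word $u$ with $|u|\leq h$ we shall choose a point $p_u\in K^{(h-|u|)}$, an open neighbourhood $U_u$ of $p_u$, and a continuous function $\phi_u:K\to[0,1]$. We take $\phi_\emptyset=1$. Once the $\phi_u$ with $|u|\leq k$ are known, we define $E:\cA_k\to C(K)$ by
\[ Ea=\bar a(\emptyset)+\sum_{1\leq|u|\leq k}\bigl(\bar a(u)-\bar a(u')\bigr)\phi_u , \]
where $\bar a(u)$ is the $\lambda$-mean of $a$ over $[u]$. These definitions are compatible as $k$ increases. We require the following for each $k\leq h$.
\begin{itemize}
\item[(i)] The functions $\phi_u$ with $|u|=k$ have disjoint supports, and $\phi_u=1$ on $U_u$. If $k\geq1$, the support of $\phi_u$ lies in $U_{u'}$.
\item[(ii)] If $a_1,\ldots,a_m$ lie in the unit ball of $\cA_k$, and $u_0,\ldots,u_{m+1}$ have length $k$, then $T(Ea_1,\ldots,Ea_m)$ has oscillation at most $\eta$ on $U_{u_0}\times\cdots\times U_{u_{m+1}}$.
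\end{itemize}
The choices are made by induction on $k$, starting from any $p_\emptyset\in K^{(h)}$. If $|v|=k-1$ then $p_v$ is a limit point of $K^{(h-k)}$. So we can take the points $p_u$ with $u'=v$ to be distinct points of $U_v\cap K^{(h-k)}$, and find disjointly supported functions $\phi_u$, with supports in $U_v$, such that $\phi_u=1$ near $p_u$. The sets $U_u$ are chosen last. Since $\cA_k$ is finite-dimensional, we can make them small enough for (i) and (ii) to hold.

At a given point of $K$, the words $u$ with $\phi_u>0$ are the initial segments of a single word, and $\phi_u=1$ for all of them except possibly the longest. Hence each value of $Ea$ is a convex combination of means of $a$, and $\norm E\leq1$. Moreover $(Ea)(p_w)=\bar a(w)$ when $a\in\cA_h$ and $|w|=h$.

Let $\pi:C(K)\to\cA_h$ send $f$ to the function which equals $f(p_w)$ on $[w]$, for each $w$ of length $h$. This is a contractive unital homomorphism, and $\pi E$ is the identity. Therefore
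\[ S_\eta(a_1,\ldots,a_m)=\pi^{\tp m+2}\,T(Ea_1,\ldots,Ea_m) \]
defines an $m$-filling for $\cA_h$ of norm at most $\kappa$. Note that $p_w\in U_u$ whenever $u$ is an initial segment of $w$. So by (ii), if the $a_r$ lie in the unit ball of $\cA_k$, then $S_\eta(a_1,\ldots,a_m)$ has oscillation at most $\eta$ on each product of cylinders of length $k$. Any cluster point of $(S_\eta)$ as $\eta\to0$ is thus a tame filling.

The tame fillings for $\cA_h$ form a compact convex set, on which $G$ acts affinely through a finite quotient. By averaging, the compact set ${\mathcal F}_h$ of invariant tame fillings is non-empty. Conditional expectation is a contractive projection of $\cA_{h+1}$ onto $\cA_h$, so the inclusion $\cC_{m+1}(\cA_h)\subset\cC_{m+1}(\cA_{h+1})$ is isometric. Hence restriction maps ${\mathcal F}_{h+1}$ into ${\mathcal F}_h$, and by compactness the inverse limit of the sets ${\mathcal F}_h$ is non-empty. An element of it is an $m$-linear map of norm at most $\kappa$, defined on the dense subalgebra $\bigcup_h\cA_h$. Its continuous extension is an invariant $m$-filling for $C(\Omega)$.
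\end{proof}

\section{Two lemmas on limits}\label{s:limits}
\subsection*{Changing the closest pair}
Say that a function $\Theta$ on $\Omega^{m+2}$ is \dt{regular} if it lies in the closure, for the topology of pointwise convergence, of some bounded subset of $C(\Omega)^{\ptp m+2}$. Regular functions are bounded.

Suppose that $\Theta$ is $G$-invariant. For distinct $i,j\in\{0,\ldots,m+1\}$ and integers $k>l\geq0$, let
\[ \Theta[i,j;l,k] \]
denote the common value of $\Theta$ on those tuples $(x_0,\ldots,x_{m+1})$ for which $\meet{x_i}{x_j}=k$, while $\meet{x_s}{x_t}=l$ for every other pair of distinct indices. In such a tuple $x_i$ and $x_j$ are the closest pair. We fix a free ultrafilter $\cU$ on $\Nat$.

\begin{lemma}\label{l:pair}
If $\Theta$ is regular and $G$-invariant, then the number
\[ c(\Theta)=\lim_{l\to\cU}\lim_{k\to\cU}\Theta[i,j;l,k] \]
does not depend on the pair $\{i,j\}$.
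\end{lemma}

\begin{proof}
Fix $i\neq j$. Let $\theta(k,l)$ be the value of $\Theta$ at the tuple in which $x_i=0^k10^\infty$ and $x_j=0^\infty$, and whose other $m$ entries are $0^ls0^\infty$ for $s=1,\ldots,m$. The entry $x_i$ depends only on $k$, and the others depend only on $l$.

First suppose that $\Theta$ is given by a tensor of norm less than $\kappa$. Then
\[ \Theta=\sum_t\gamma_t\,f_{t,0}\tp\cdots\tp f_{t,m+1} \]
with $\norm{f_{t,s}}\leq1$, $\gamma_t\geq0$ and $\sum_t\gamma_t\leq\kappa$. Separating the $i$th factor from the rest gives
\[ \theta(k,l)=\langle\xi_k,\eta_l\rangle , \]
where $\xi_k$ and $\eta_l$ are vectors in $\ell^2$ of norm at most $\kappa^{1/2}$. A representation of this kind persists under pointwise limits, on passing to an ultraproduct of Hilbert spaces. So it is available for every regular $\Theta$. If $\xi$ and $\eta$ are the weak limits of $(\xi_k)$ and $(\eta_l)$ along $\cU$, then
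\begin{equation}\label{eq:double}
\lim_{l\to\cU}\lim_{k\to\cU}\theta(k,l)=\langle\xi,\eta\rangle=\lim_{k\to\cU}\lim_{l\to\cU}\theta(k,l).
\end{equation}

For $k>l$ we have $\theta(k,l)=\Theta[i,j;l,k]$. For $k<l$ our tuple satisfies $\meet{x_i}{x_s}=k$ for all $s\neq i$, and $\meet{x_s}{x_t}=l$ for all distinct $s,t\neq i$. Its $G$-orbit then does not depend on $j$, and so neither does the right-hand side of \eqref{eq:double}. Thus the limit in the statement is the same for any two pairs which contain $i$. As $i$ was arbitrary, and $\Theta[i,j;l,k]$ is symmetric in $i$ and $j$, it is the same for all pairs.
\end{proof}

\subsection*{Letting two points collide}
Let $u$ be a word, and let $Y\subset[u]$ consist of the sequences obtained by following $u$ with letters from $\{0,1\}$. We give $Y$ its own uniform probability measure. For $k\geq|u|$, let $\nu_k$ be the normalised restriction of the product measure on $Y^2$ to the set where $\meet xy=k$. Let $\nu_\infty$ be the uniform measure on the diagonal of $Y^2$.

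Now let $R:C(\Omega)^m\to C(\Omega)\ptp C(\Omega)$ be bounded and $m$-linear. For each $(x,y)$ we extend the form ${\bf a}\mapsto R({\bf a})(x,y)$ by Theorem \ref{t:JKR}. This defines a function $R({\bf f})$ on $\Omega^2$ for every $m$-tuple ${\bf f}$ of bounded Borel functions. Although $R({\bf f})$ need not be continuous, the following substitute is available.

\begin{lemma}\label{l:collide}
If $f_1,\ldots,f_m$ are indicator functions of closed subsets of $\Omega$, then
\[ \int R({\bf f})\,d\nu_k\longrightarrow\int R({\bf f})\,d\nu_\infty\qquad\text{as }k\to\infty. \]
\end{lemma}

\begin{proof}
Let $\mu_k$ be the normalised restriction of the product measure on $Y^2$ to the set where $\meet xy\geq k$, and put $\mu_\infty=\nu_\infty$. Since $\nu_k=2\mu_k-\mu_{k+1}$, it is enough to prove the statement for $\mu_k$.

Let $P_k$ be the conditional expectation of $L^2(Y)$ onto the functions of the first $k$ letters. For $a,b\in C(\Omega)$ we have $\mu_k(a\tp b)=\int_Y(P_ka)(P_kb)$. By orthogonality of martingale differences,
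\[ \mu_{k+1}(a\tp b)-\mu_k(a\tp b)=\int_Y(P_{k+1}a-P_ka)(P_{k+1}b-P_kb). \]
The Cauchy--Schwarz inequality and the definition of the projective norm now give
\begin{equation}\label{eq:variation}
\sum_{k\geq|u|}\bigl|\mu_{k+1}(F)-\mu_k(F)\bigr|\leq\norm F\qquad\bigl(F\in C(\Omega)\ptp C(\Omega)\bigr).
\end{equation}
Also $\mu_k(F)\to\mu_\infty(F)$, because $F$ is continuous.

Put $\psi_k({\bf a})=\mu_k(R({\bf a}))$ for $|u|\leq k\leq\infty$. By \eqref{eq:variation}, the formula
\[ \Psi({\bf a},s)=\sum_{k\geq|u|}s_k\bigl(\psi_{k+1}({\bf a})-\psi_k({\bf a})\bigr) \]
defines a bounded $(m+1)$-linear form on $C(\Omega)^m\times c_0$. We extend $\Psi$ and all the $\psi_k$ by Theorem \ref{t:JKR}. Let $t_k\in\ell^\infty$ be the indicator function of $\{k,k+1,\ldots\}$. For tuples ${\bf a}$ of continuous functions, weak$^*$-continuity in the last variable gives
\[ \Psi({\bf a},t_k)=\psi_\infty({\bf a})-\psi_k({\bf a}). \]
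Both sides are separately weak$^*$-continuous in $a_1,\ldots,a_m$, so the identity also holds for ${\bf f}$. Since $t_k\to0$ weak$^*$, we conclude that $\psi_k({\bf f})\to\psi_\infty({\bf f})$.

Each $f_r$ is the pointwise limit of a bounded sequence of continuous functions. So \eqref{eq:iterated} and the dominated convergence theorem show that $R({\bf f})$ is Borel, and that $\psi_k({\bf f})=\int R({\bf f})\,d\mu_k$ for $|u|\leq k\leq\infty$. This completes the proof.
\end{proof}

\begin{rem}
Equation \eqref{eq:double} is the double limit phenomenon of Grothendieck \cite{Gro}. The estimate \eqref{eq:variation} is an elementary relative of known results on radial Schur multipliers of trees, for which see \cite{HSS}. These are the two places where the projective norm, as opposed to the supremum norm, is essential.
\end{rem}

\section{The main technical theorem}\label{s:main}
\begin{thm}\label{t:technical}
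If $K$ has infinite height and $m\geq1$, then $C(K)$ has no $m$-filling.
\end{thm}

Suppose otherwise. By Proposition \ref{p:transfer} there is an invariant $m$-filling $S$ for $C(\Omega)$, which we fix for the rest of this section. For $\bx\in\Omega^{m+2}$, let $S_\bx$ be the extension given by Theorem \ref{t:JKR} of the form ${\bf a}\mapsto S({\bf a})(\bx)$. Invariance passes to these extensions. So does the identity $\bdy S=\varepsilon_m$, which by \eqref{eq:points} reads
\begin{equation}\label{eq:filling}
\sum_{i=0}^{m+1}(-1)^iS_{\bq^{(i)}}(f_1,\ldots,f_m)=\det\bigl(f_r(q_s)\bigr)_{r,s=1}^m\qquad(\bq\in\Omega^{m+1}).
\end{equation}

Let $e_x$ be the indicator function of the point $x$. For $1\leq j\leq m+1$ define
\[ \Theta_j(x_0,\ldots,x_{m+1})=S_\bx(e_{x_1},\ldots,e_{x_{j-1}},e_{x_{j+1}},\ldots,e_{x_{m+1}}). \]
One may think of $\Theta_j$ as the coefficient, in $S(a_1,\ldots,a_m)$, of the term in which $a_1,\ldots,a_m$ are evaluated in order at the variables other than $x_0$ and $x_j$.

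\begin{lemma}\label{l:regular}
Each $\Theta_j$ is $G$-invariant and regular.
\end{lemma}

\begin{proof}
Invariance is inherited from $S$. Let $i_1<\cdots<i_m$ enumerate $\{1,\ldots,m+1\}\setminus\{j\}$, and let $b_d(x)$ be the indicator function of the cylinder of length $d$ which contains $x$. By \eqref{eq:iterated}, $\Theta_j$ is an iterated pointwise limit of the functions
\[ \bx\mapsto S\bigl(b_{d_1}(x_{i_1}),\ldots,b_{d_m}(x_{i_m})\bigr)(\bx). \]
Fix $d_1,\ldots,d_m$, and choose $\rho_1,\ldots,\rho_m$ independently, with $\rho_r$ uniformly distributed among the $\{\pm1\}$-valued elements of $\cA_{d_r}$. Then ${\mathbb E}[\rho_r(x)\rho_r]=b_{d_r}(x)$. So the function displayed above equals
\[ \bx\mapsto{\mathbb E}\bigl[\rho_1(x_{i_1})\cdots\rho_m(x_{i_m})\,S(\rho_1,\ldots,\rho_m)(\bx)\bigr], \]
which is given by a tensor of norm at most $\norm S$.
\end{proof}

We next compute the terms of \eqref{eq:filling} in one special case. For $l\geq0$ put $q_s=0^ls0^\infty$ $(0\leq s\leq m)$, so that $\meet{q_s}{q_t}=l$ whenever $s\neq t$. Define
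\[ F_i(l)=S_{\bq^{(i)}}(e_{q_1},\ldots,e_{q_m})\qquad(0\leq i\leq m+1). \]

\begin{lemma}\label{l:faces}
For every $l\geq0$,
\begin{align*}
F_0(l)&=\lim_{k\to\infty}\Theta_1[0,1;l,k],\\
F_i(l)&=\lim_{k\to\infty}(\Theta_i+\Theta_{i+1})[i,i+1;l,k]\qquad(1\leq i\leq m),\\
F_{m+1}(l)&=\lim_{k\to\infty}\Theta_{m+1}[0,m+1;l,k].
\end{align*}
\end{lemma}

\begin{proof}
First let $1\leq i\leq m$. We apply Lemma \ref{l:collide} to the word $u=0^li$, the corresponding set $Y$, and the map
\[ R({\bf a})(x,y)=S({\bf a})(\bx),\qquad\text{where }\bx=(q_0,\ldots,q_{i-1},x,y,q_{i+1},\ldots,q_m). \]
We take $f_i=1_Y$, and $f_r=e_{q_r}$ for $r\neq i$.

Fix $x,y\in Y$, and consider the complex measure
\[ \tau(B)=S_\bx(e_{q_1},\ldots,e_{q_{i-1}},1_B,e_{q_{i+1}},\ldots,e_{q_m}) \]
on $\Omega$. It is invariant under every element of $G$ that fixes the entries of $\bx$. Suppose that $B$ is a cylinder containing no entry of $\bx$. The elements of $G$ supported on $B$ act transitively on its subcylinders of any given length, so on $B$ the measure $\tau$ is a multiple of $\lambda$. The alphabet has at least three letters, so $\lambda(Y)=0$, and hence $\tau(Y\cap B)=0$. Since $Y\setminus\{x,y\}$ is covered by countably many disjoint cylinders of this kind,
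\[ R({\bf f})(x,y)=\tau(Y)=\tau(\{x,y\}). \]

If $\meet xy=k<\infty$, then $k>l$ and
\[ \tau(\{x\})+\tau(\{y\})=\Theta_{i+1}(\bx)+\Theta_i(\bx)=(\Theta_i+\Theta_{i+1})[i,i+1;l,k]. \]
If $x=y$, then $\tau(\{x\})=F_i(l)$, because some element of $G$ sends $x$ to $q_i$ and fixes the other $q_s$. These two numbers are therefore the integrals of $R({\bf f})$ against $\nu_k$ and $\nu_\infty$ respectively, and Lemma \ref{l:collide} gives the second formula.

For the other two formulas take $u=0^{l+1}$ and $f_r=e_{q_r}$ for all $r$. Define $R$ as before, using the tuple $(x,y,q_1,\ldots,q_m)$ for the first formula and $(x,q_1,\ldots,q_m,y)$ for the third. By definition, $R({\bf f})(x,y)$ is the value at this tuple of $\Theta_1$ or of $\Theta_{m+1}$ respectively. On the diagonal of $Y^2$ it equals $F_0(l)$ or $F_{m+1}(l)$, by invariance. Lemma \ref{l:collide} again applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:technical}]
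Taking $f_r=e_{q_r}$ in \eqref{eq:filling} gives
\[ \sum_{i=0}^{m+1}(-1)^iF_i(l)=1\qquad\text{for all }l\geq0. \]
By Lemmas \ref{l:pair} and \ref{l:regular}, the constants $c_j=c(\Theta_j)$ may be computed from whichever pair of indices we please. Substituting the formulas of Lemma \ref{l:faces} and letting $l\to\cU$, we obtain
\[ \boxed{\;c_1+\sum_{i=1}^m(-1)^i(c_i+c_{i+1})+(-1)^{m+1}c_{m+1}=1\;} \]
But the left-hand side telescopes to zero. This contradiction proves Theorem \ref{t:technical}, and hence Theorem \ref{t:result}.
\end{proof}

\section{Closing thoughts}
The proof also locates the non-zero classes. The Hodge decomposition splits $\cC_*(A)$ into subcomplexes of Banach $A$-modules (\cite{Choi2}, \S3), and $\varepsilon_m$ takes values in the $m$th of these. Running Proposition \ref{p:reduction} inside that summand gives a non-zero class in the Hodge component $\cH^{n-2,2}$ of $\cH^n$. In particular, $C[0,1]$ has non-trivial Harrison cohomology in degree 3.

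In Proposition \ref{p:transfer} we could have used a different space for each $h$, provided that the fillings had a common bound. It follows that the least norm of an $m$-filling for $C([0,\omega^h])$ tends to infinity with $h$. Because of the compactness arguments involved, we obtain no rate of growth. Nor does the method say anything about non-metrizable spaces of finite height.

\end{document}
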